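\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{A Pick criterion for the eigenvalues\\ of perturbed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\maketitle

\begin{abstract}
A miniversal deformation of an $n\times n$ complex matrix $A$ describes the matrices that are sufficiently close to $A$. We describe, up to a square root of the tolerance, the lists of eigenvalues that occur within a \emph{given} distance from $A$. For $\|A\|\le1$ and distinct $\mu_1,\dots,\mu_r$, $r\le n$, consider the Hermitian matrix
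\[
\Big[\det\big((\mu_iI-A)(\mu_jI-A)^*+\eps^2I\big)-2\det(\mu_iI-A)\,\overline{\det(\mu_jI-A)}\Big]_{i,j=1}^r .
\]
It is positive semidefinite if a perturbation of Frobenius norm at most $4\eps/5$ makes all $\mu_i$ eigenvalues. Conversely, if it is positive semidefinite, then there is such a perturbation of norm $O(n^3\sqrt\eps\log(1/\eps))$. The same holds with multiplicities, and the exponent $1/2$ is optimal. Thus, the distances to the nilpotent matrices, to the matrices with prescribed eigenvalues, and to the matrices with an eigenvalue of prescribed multiplicity can be estimated from both sides in polynomial time, with an exponent that does not depend on $n$. We give an application to matrices under congruence.

{\it AMS classification:} 15A18, 15A21, 65F18

{\it Keywords:} Perturbations of canonical forms; Prescribed eigenvalues; Wilkinson's problem; Nilpotent matrices; Bilinear forms
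\end{abstract}

\section{Introduction}\label{s1}

A matrix that comes from a measurement or a computation represents a whole ball of matrices, and the canonical form is not constant on this ball. Miniversal deformations show how it varies near the center. They were constructed by Arnold \cite{arn} for similarity, by Edelman, Elmroth, and K\aa gstr\"om \cite{eek} for matrix pencils, and by Dmytryshyn, Futorny, and Sergeichuk \cite{dfs} for congruence.

These normal forms hold in a sufficiently small neighborhood of the matrix; an explicit radius for congruence is given in \cite[Appendix]{dfs}. The neighborhood shrinks as the matrix approaches a more degenerate class. Hence a miniversal deformation does not tell us whether such a class meets a ball of given radius. We study the basic case of this question:
\begin{quote}
\emph{Given an $n\times n$ matrix $A$ and a list $\mu_1,\dots,\mu_r$ of numbers, possibly with repetitions, how large a perturbation of $A$ is needed to make this list a part of the spectrum?}
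\end{quote}
The list of $n$ zeros gives the distance to the nilpotent matrices. A list of $r$ equal unknown numbers gives the generalized Wilkinson problem \cite{wil,men}. The following is known:
\begin{itemize}
\item If $r=1$, then the answer is the least singular value of $\mu_1I-A$, on which the theory of pseudospectra \cite{te} is based. This theory treats one eigenvalue at a time. For instance, a perturbation of norm $2^{-n}$ gives the nilpotent Jordan block the eigenvalue $1/2$, but the trace shows that a perturbation of norm at least $1/2$ is needed to move all $n$ eigenvalues there.

\item If $r=2$, then there are exact formulas for the spectral norm, due to Malyshev \cite{mal}, Gracia \cite{gra}, and Lippert \cite{lip}; see also \cite{ab}.

\item If $r\ge3$, then a lower bound is obtained by maximizing a singular value of an $rn\times rn$ matrix over $r(r-1)/2$ parameters. This is a nonconvex problem, and the bound is known to be attained under nondegeneracy assumptions on the maximizer \cite{men,kmnt,km}. Other bounds and numerical methods can be found in \cite{psa,klpk,db}; a recent survey of nearness problems is \cite{np}.

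\item For every $r$, one can compare the list with the eigenvalues of $A$. By the Ostrowski--Elsner bounds \cite{bek}, this determines the distance only up to an $n$th root.
\end{itemize}
We do not know of any published two-sided estimate that holds for all matrices and all lists, is computable in polynomial time, and has an exponent independent of $n$ and $r$. We give such an estimate. It requires no assumptions on the separation or the conditioning of the eigenvalues. Matrices and perturbations are complex throughout.

The result is stated in Theorem \ref{t1} of Section \ref{s2}, together with its consequences for computation and for bilinear forms. In Section \ref{s3} we derive it from Theorem \ref{t3}: up to a square root of the radius, the characteristic polynomials of the matrices in a ball fill an explicit ellipsoid. Theorem \ref{t3} is proved in Sections \ref{s4} and \ref{s5}. The optimality of the exponent is proved in Section \ref{s6}, and bilinear forms are treated in Section \ref{s7}.

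Several known ideas are used in the proof. The passage from an ellipsoid to a semidefinite matrix is the usual one in Pick interpolation \cite{am}. The scheme of Lemma \ref{l1}, in which an error $\theta$ in a bilinear equation is halved by a correction of order $\sqrt\theta$, resembles the technique of S.~Brown \cite{bro}. Our halving step combines a Poisson bracket with a maximum principle argument in the style of Ahlfors \cite{ahl}. In Section \ref{s5} we use the Kac--Rice method and the Gaussian regularization of eigenvalue condition numbers from \cite{bkms}.

\section{The main theorem in terms of Hermitian matrices}\label{s2}

We denote by $\|\cdot\|$ the Euclidean norm of a vector and the spectral norm of a matrix, by $\|\cdot\|_F$ the Frobenius norm, and by $\sigma_1(M)\ge\dots\ge\sigma_n(M)$ the singular values of $M$. The upper triangular $m\times m$ Jordan block is $J_m(\lambda)$, and $\chi_A(\lambda):=\det(\lambda I-A)$. The letter $C$ stands for absolute constants, which may differ in different formulas.

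Let $A$ be an $n\times n$ matrix and let
\begin{equation}\label{g}
g(\lambda)=(\lambda-\mu_1)^{m_1}\cdots(\lambda-\mu_s)^{m_s},\qquad \mu_i\ne\mu_j\ \text{ for } i\ne j,
\end{equation}
be a polynomial of degree $r$, $1\le r\le n$. Write
\[
d(A,g):=\min\{\|E\|_F\,|\,g\text{ divides }\chi_{A+E}\}.
\]
This is also the distance from $A$ to the set of matrices whose Jordan form has the direct summand
\begin{equation}\label{jor}
J_{m_1}(\mu_1)\oplus\dots\oplus J_{m_s}(\mu_s).
\end{equation}
Indeed, take a Schur form of $A+E$ in which equal eigenvalues are adjacent. Keep $m_i$ consecutive diagonal entries $\mu_i$ for each $i$, move the other diagonal entries away from the roots of $g$, and make the superdiagonal entries nonzero. This arbitrarily small change produces the summand \eqref{jor}.

Define the polynomial in $\lambda$ and $\bar\mu$
\begin{equation}\label{ker}
K_\eps(\lambda,\mu):=\det\big((\lambda I-A)(\mu I-A)^*+\eps^2I\big)-2\chi_A(\lambda)\overline{\chi_A(\mu)}.
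\end{equation}
Let $\sum_{i,j=0}^{r-1}k_{ij}\lambda^i\bar\mu^j$ be its remainder modulo $g(\lambda)$ and $\overline{g(\mu)}$. We call the Hermitian matrix
\[
{\cal K}_\eps(A,g):=[k_{ij}]_{i,j=0}^{r-1}
\]
the \emph{Pick matrix}. If the roots of $g$ are simple, then a Vandermonde matrix transforms it by *congruence to $[K_\eps(\mu_i,\mu_j)]_{i,j=1}^r$.

\begin{theorem}\label{t1}
Let $A$ be an $n\times n$ matrix with $\|A\|\le1$, let $g$ be a polynomial \eqref{g}, and let $0<\eps\le1/2$.
\begin{itemize}
\item[\rm(i)] If $d(A,g)\le4\eps/5$, then ${\cal K}_\eps(A,g)$ is positive semidefinite.
\item[\rm(ii)] If ${\cal K}_\eps(A,g)$ is positive semidefinite, then
\begin{equation}\label{main}
d(A,g)\le Cn^3\sqrt\eps\,\log(1/\eps).
\end{equation}
\item[\rm(iii)] For each $\alpha>1/2$ there is a size $n$ for which the right-hand side of \eqref{main} cannot be replaced by any constant multiple of $\eps^\alpha$.
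\end{itemize}
\end{theorem}

\begin{example}
If $g=\lambda-\mu$ and $\mu$ is not an eigenvalue of $A$, then the criterion takes the form
\[
\prod_{i=1}^n\big(1+\eps^2/\sigma_i(\mu I-A)^2\big)\ge2,
\]
which is a smooth version of the definition of the pseudospectrum. If $g=\lambda^n$, then $d(A,g)$ is the distance to the nilpotent matrices, and the Pick matrix consists of the coefficients of $\lambda^i\bar\mu^j$, $i,j<n$, in \eqref{ker}.
\end{example}

\begin{corollary}\label{c1}
Let $A$ have entries in $\mathbb Q(i)$, $\|A\|\le1$, and let $\eps\in(0,1/2]$ be rational. Let $d$ be the distance from $A$ to one of the following sets:
\begin{itemize}
\item[\rm(a)] the matrices whose characteristic polynomial is divisible by a given monic $g\in\mathbb Q(i)[\lambda]$ of degree $r\le n$;
\item[\rm(b)] the matrices that have an eigenvalue of algebraic multiplicity at least $r$, in which $r\le n$ is given.
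\end{itemize}
There is a deterministic algorithm, polynomial in the bit size of the input, that outputs a true one of the two statements
\[
d>4\eps/5,\qquad d\le Cn^3\sqrt\eps\log(1/\eps).
\]
\end{corollary}

\begin{proof}
In case (a), we compute \eqref{ker} by interpolation and test whether the Pick matrix is positive semidefinite.

In case (b), we must decide whether ${\cal K}:={\cal K}_\eps(A,(\lambda-\mu)^r)$ is positive semidefinite for some $\mu\in\C$. This means that all coefficients of $\det(xI+{\cal K})$ are nonnegative. They are polynomials of degree at most $2nr$ in $\operatorname{Re}\mu$ and $\operatorname{Im}\mu$, which we find by interpolation. The solvability of a system of polynomial inequalities in a fixed number of real unknowns is decidable in polynomial time \cite{ren}.
\end{proof}

The same argument applies to any fixed number of unknown multiple eigenvalues.

We turn to congruence transformations $F\mapsto S^TFS$. Write
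\[
H(A):=\begin{bmatrix}0&I\\ A&0\end{bmatrix},\qquad H_m(\mu):=H(J_m(\mu)).
\]
The matrices $H_m(\mu)$ with $0<|\mu|<1$ are canonical blocks for congruence \cite{hs}, and $H_m(0)$ is permutationally congruent to the canonical block $J_{2m}(0)$. Denote by $d_c(F,g)$ the Frobenius distance from $F$ to the set of matrices that have, up to congruence, the direct summand
\begin{equation}\label{hsum}
H_{m_1}(\mu_1)\oplus\dots\oplus H_{m_s}(\mu_s).
\end{equation}

\begin{theorem}\label{t2}
Let $F$ be a $2n\times2n$ matrix such that $\|F\|\le1$ and
\[
\gamma:=\min_{|z|=1}\sigma_{2n}(zF^T-F)>0.
\]
Then $F$ is congruent to $H(A)$, in which $A$ is given by \eqref{defA}. Let the roots of \eqref{g} lie in the open unit disc, let $0<\eps\le1/2$, and write $L:=(C/\gamma)^C$.
\begin{itemize}
\item[\rm(i)] If $d_c(F,g)\le\eps/L$, then ${\cal K}_\eps(A,g)$ is positive semidefinite.
\item[\rm(ii)] If ${\cal K}_\eps(A,g)$ is positive semidefinite, then $d_c(F,g)\le Ln^3\sqrt\eps\log(1/\eps)$.
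\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{t1} estimates the distance to every nonderogatory similarity class, but it does not allow us to prescribe several Jordan blocks with the same eigenvalue. Its proof gives no fast algorithm for finding the perturbation itself. We do not claim that the factors $n^3$ and $\log(1/\eps)$ are optimal, and we do not know whether an analogue of Theorem \ref{t2} holds uniformly as $\gamma\to0$.
\end{remark}

\section{The main theorem in terms of characteristic polynomials}\label{s3}

Let $f_0=\chi_A,f_1,\dots,f_\nu$ be all the $n\times n$ minors of the $n\times2n$ matrix $[\lambda I-A\ \ \eps I]$. Each of $f_1,\dots,f_\nu$ is a minor of $\lambda I-A$ of some order $n-k<n$, multiplied by $\pm\eps^k$. By the Cauchy--Binet formula,
\begin{equation}\label{cb}
\det\big((\lambda I-A)(\mu I-A)^*+\eps^2I\big)=\sum_{j=0}^\nu f_j(\lambda)\overline{f_j(\mu)}.
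\end{equation}
We compare three sets of monic polynomials of degree $n$:
\begin{itemize}
\item the set ${\cal X}_\eps:=\{\chi_{A+E}\,|\,\|E\|_F\le\eps\}$;
\item the ellipsoid
\[
{\cal E}_\eps:=\Big\{\chi_A+\sum_{j=1}^\nu a_jf_j\,\Big|\,\sum_{j=1}^\nu|a_j|^2\le1\Big\};
\]
\item the convex set ${\cal P}_\eps$ of all $p$ such that
\begin{equation}\label{point}
|p(\lambda)-\chi_A(\lambda)|^2\le\prod_{i=1}^n(\sigma_i^2+\eps^2)-\prod_{i=1}^n\sigma_i^2\qquad\text{for all }\lambda\in\C,
\end{equation}
in which $\sigma_i:=\sigma_i(\lambda I-A)$.
\end{itemize}

\begin{theorem}\label{t3}
If $\|A\|\le1$ and $0<\eps\le1/2$, then
\begin{equation}\label{incl}
{\cal X}_{4\eps/5}\subseteq{\cal E}_\eps\subseteq{\cal P}_\eps\subseteq{\cal X}_{\eps'},\qquad \eps':=Cn^3\sqrt\eps\log(1/\eps).
\end{equation}
\end{theorem}

The first two inclusions are elementary and hold for all $A$ and $\eps>0$. Applying the Cauchy--Binet formula to
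\[
\lambda I-A-E=[\lambda I-A\ \ \eps I]\begin{bmatrix}I\\-E/\eps\end{bmatrix},
\]
we get $\chi_{A+E}=\chi_A+\sum_{j\ge1}a_jf_j$ with
\[
1+\sum_{j\ge1}|a_j|^2=\det(I+E^*E/\eps^2)\le\exp(\|E\|_F^2/\eps^2).
\]
This is less than $2$ if $\|E\|_F\le4\eps/5$. The second inclusion follows from the Cauchy--Schwarz inequality since, by \eqref{cb}, the right-hand side of \eqref{point} is $\sum_{j\ge1}|f_j(\lambda)|^2$.

\begin{proof}[Derivation of Theorem \ref{t1}(i),(ii) from Theorem \ref{t3}]
Let $v_j\in\C^r$ be the column of coefficients of the remainder of $f_j$ modulo $g$, and let $V:=[v_1\ \dots\ v_\nu]$. By \eqref{ker} and \eqref{cb},
\[
{\cal K}_\eps(A,g)=VV^*-v_0v_0^*.
\]
This matrix is positive semidefinite if and only if $|v_0^*x|\le\|V^*x\|$ for all $x$; that is, if and only if $v_0+Va=0$ for some $a$ with $\|a\|\le1$. Thus,
\begin{equation}\label{equiv}
{\cal K}_\eps(A,g)\text{ is positive semidefinite}\iff{\cal E}_\eps\text{ contains a multiple of }g.
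\end{equation}
It remains to use \eqref{incl}.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{t3}, each of the following polynomials is the characteristic polynomial of a matrix at distance at most $\eps'$ from $A$:
\begin{itemize}
\item[\rm(a)] every convex combination of polynomials from ${\cal X}_{4\eps/5}$;
\item[\rm(b)] the first order approximation $\chi_A(\lambda)-\tr(\adj(\lambda I-A)E)$ to $\chi_{A+E}(\lambda)$, for every $E$ with $\|E\|_F\le\eps$;
\item[\rm(c)] every monic $p$ of degree $n$ such that for each $\lambda\in\C$ separately there is $E_\lambda$ with $\|E_\lambda\|_F\le4\eps/5$ and $p(\lambda)=\chi_{A+E_\lambda}(\lambda)$.
\end{itemize}
\end{corollary}

Indeed, the polynomials (a) and (b) lie in ${\cal E}_\eps$, and the polynomials (c) lie in ${\cal P}_\eps$.

\emph{The last inclusion in \eqref{incl} is proved in two steps.} We consider matrices $B+bc$, in which $b$ is a column and $c$ is a row. Lemma \ref{l1} shows that a small change of $b$ and $c$ turns $\chi_{B+bc}$ into $p$ if the residues of $(p-\chi_{B+bc})/\chi_B$ are small. Lemma \ref{l4} shows that for each $p\in{\cal P}_\eps$ some matrix close to $A$ has such a decomposition $B+bc$.

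\section{A method for changing the characteristic polynomial}\label{s4}

In this section, $B$ is an $n\times n$ matrix with distinct eigenvalues $\lambda_1,\dots,\lambda_n$ whose spectral projectors $P_1,\dots,P_n$ have norms at most $\kappa$. We regard a column $b$ and a row $c$ as a point $z=(b,c)$ of the Euclidean space $\C^{2n}$. For $\theta>0$, write
\[
\Lambda(\theta):=2\log(e+36\kappa/\theta)\ge2.
\]
The point of the following lemma is that $\kappa$ enters only through this logarithm.

\begin{lemma}\label{l1}
Let $\|(b,c)\|\le5$, let $\rho_1,\dots,\rho_n$ be complex numbers of modulus at most $\theta$, and suppose that
\[
R:=70n\sqrt{\theta\Lambda(\theta)}\le1.
\]
Then there is $(b',c')$ at distance at most $R$ from $(b,c)$ such that
\begin{equation}\label{goal}
\frac{\chi_{B+b'c'}(\lambda)-\chi_{B+bc}(\lambda)}{\chi_B(\lambda)}=\sum_{i=1}^n\frac{\rho_i}{\lambda-\lambda_i}.
\end{equation}
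\end{lemma}

Write $P_i=x_iy_i$, in which $x_i$ is a column, $y_i$ is a row, and $\|x_i\|^2=\|y_i\|^2\le\kappa$. Then $y_ix_j=\delta_{ij}$. The linear functions
\[
\beta_i(z):=y_ib,\qquad \gamma_i(z):=cx_i\qquad(i=1,\dots,n)
\]
are coordinates on $\C^{2n}$. Put $r_i:=\beta_i\gamma_i$. Since
\[
\frac{\chi_{B+bc}(\lambda)}{\chi_B(\lambda)}=1-c(\lambda I-B)^{-1}b=1-\sum_{i=1}^n\frac{r_i(z)}{\lambda-\lambda_i},
\]
the equality \eqref{goal} means that $r_i(z')=r_i(z)-\rho_i$ for all $i$. We change the $r_i$ one at a time.

\begin{lemma}\label{l2}
Let $h:=r_1-a$ with $a\in\C$. Suppose that
\[
|h(z_0)|\le\theta,\qquad\delta:=10\sqrt{\theta\Lambda(\theta)},\qquad\|z_0\|+\delta\le6.
\]
Then $|h(z)|\le\theta/2$ for some point $z$ of the set
\[
{\cal M}:=\{z\,|\,\|z-z_0\|\le\delta,\ r_j(z)=r_j(z_0)\text{ for }j=2,\dots,n\}.
\]
\end{lemma}

\begin{proof}
Assume that $|h|>\theta/2$ on $\cal M$. We find a point at which the derivatives of $h$, $\beta_1$, and $\gamma_1$ along $\cal M$ are small, and then show that they cannot be that small.

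\medskip\noindent\emph{Step 1: the choice of a point.} Write
\[
\Lambda:=\Lambda(\theta),\qquad\eta:=\sqrt{\theta/\Lambda},\qquad w:=(\beta_1,\gamma_1).
\]
Then $\delta=10\Lambda\eta$, and $\|w\|^2\le36\kappa$ on $\cal M$. The function
\[
\varphi:=\Big(\frac{\eta^2+\|w\|^2}{\eta^2+36\kappa}\Big)^{1/\Lambda}
\]
satisfies $1/e\le\varphi\le1$ on $\cal M$ because
\[
\log(1+36\kappa/\eta^2)\le\log(1+36\kappa/\theta)+\log\Lambda\le\Lambda.
\]
Let $z_*$ be a point of the compact set $\cal M$ at which
\[
\Psi(z):=\frac{\theta^2}{|h(z)|^2}+\frac{\varphi(z)}2-\frac{4\|z-z_0\|^2}{\delta^2}
\]
is maximal. Then $\Psi(z_*)\ge\Psi(z_0)>1$. The first summand is less than $4$ and the second is at most $1/2$, and so
\begin{equation}\label{star}
\|z_*-z_0\|<\delta,\qquad|h(z_*)|^2<2\theta^2.
\end{equation}

For each $j\ge2$, the conic $\beta_j\gamma_j=r_j(z_0)$ in the $(\beta_j,\gamma_j)$ plane contains a smooth complex curve through the projection of $z_*$: the conic itself, or a coordinate line if $r_j(z_0)=0$. The product of these curves and of the $(\beta_1,\gamma_1)$ plane is a complex manifold that, near $z_*$, lies in $\cal M$. Its tangent space $T$ at $z_*$ is given by equations
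\begin{equation}\label{tan}
\omega_2=\dots=\omega_n=0,\qquad0\ne\omega_j\in\operatorname{span}(\beta_j,\gamma_j).
\end{equation}
For a linear function $\omega$ on $\C^{2n}$, let $\|\omega\|_T$ be the norm of its restriction to $T$.

\medskip\noindent\emph{Step 2: upper bounds.} Take a unit vector $\xi\in T$ and a holomorphic curve $z(\zeta)$ in this manifold with $z(0)=z_*$ and $z'(0)=\xi$. Then $\partial_\zeta\partial_{\bar\zeta}\Psi\le0$ at $\zeta=0$. For $U:=\eta^2+\|w\|^2$ and $0<\alpha\le1$, we have
\[
\partial_\zeta\partial_{\bar\zeta}U^\alpha=\alpha U^{\alpha-1}\|w'\|^2-\alpha(1-\alpha)U^{\alpha-2}|\langle w',w\rangle|^2\ge\alpha^2U^{\alpha-1}\|w'\|^2.
\]
Therefore,
\[
\frac{\theta^2|dh(\xi)|^2}{|h(z_*)|^4}+\frac1{2e\Lambda^2}\cdot\frac{|\beta_1(\xi)|^2+|\gamma_1(\xi)|^2}{\eta^2+\|w_*\|^2}\le\frac4{\delta^2},
\]
in which $w_*=(\beta_*,\gamma_*):=w(z_*)$ and $dh=\gamma_*\beta_1+\beta_*\gamma_1$. Using \eqref{star}, $\delta=10\Lambda\eta$, and $8e<25$, we obtain
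\begin{equation}\label{upper}
\|dh\|_T\le\frac{4\theta}\delta=\frac{2\eta}5,\qquad
\|\beta_1\|_T^2,\ \|\gamma_1\|_T^2\le Q:=\frac14\Big(1+\frac{\|w_*\|^2}{\eta^2}\Big).
\end{equation}

\medskip\noindent\emph{Step 3: lower bounds.} Each linear function on $\C^{2n}$ has the form $\omega(b,c)=yb+cx$, and $\|\omega\|^2=\|x\|^2+\|y\|^2$. Define the skew-symmetric bracket
\[
\{\omega,\omega'\}:=yx'-y'x.
\]
Then $|\{\omega,\omega'\}|\le\|\omega\|\,\|\omega'\|$ and
\[
\{\beta_i,\gamma_j\}=\delta_{ij},\qquad\{\beta_i,\beta_j\}=\{\gamma_i,\gamma_j\}=0.
\]
The functions $\omega_j$ from \eqref{tan} have zero brackets with each other and with $\beta_1$ and $\gamma_1$. Hence, for $\omega,\omega'\in\operatorname{span}(\beta_1,\gamma_1)$, the bracket $\{\omega,\omega'\}$ does not change if we add linear combinations of the $\omega_j$ to $\omega$ and $\omega'$. The least norm of $\omega$ that is attained by such additions is $\|\omega\|_T$.Thus,
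\begin{equation}\label{lower}
|\{\omega,\omega'\}|\le\|\omega\|_T\|\omega'\|_T\qquad\text{for all }\omega,\omega'\in\operatorname{span}(\beta_1,\gamma_1).
\end{equation}

Since $\{\beta_1,\gamma_1\}=1$, it follows from \eqref{upper} and \eqref{lower} that $Q\ge1$. So $\|w_*\|^2\ge3\eta^2>0$, and then $Q\le\|w_*\|^2/(3\eta^2)$. Since $\{dh,\beta_1\}=-\beta_*$ and $\{dh,\gamma_1\}=\gamma_*$, the same inequalities give
\[
\|w_*\|^2\le2\Big(\frac{2\eta}5\Big)^2Q\le\frac8{75}\|w_*\|^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l1}]
Starting from $z=(b,c)$, apply Lemma \ref{l2} with $a:=r_1(z)-\rho_1$ and, successively, with $\theta,\theta/2,\theta/4,\dots$ in place of $\theta$. Because $\Lambda(2^{-k}\theta)\le(k+1)\Lambda(\theta)$, the sum of the radii $\delta$ is at most
\[
10\sqrt{\theta\Lambda(\theta)}\sum_{k=0}^\infty2^{-k/2}\sqrt{k+1}<70\sqrt{\theta\Lambda(\theta)}.
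\]
The points converge to a point at which $r_1=a$ and the other $r_j$ are unchanged. Repeat this for $r_2,\dots,r_n$. The sum of all the radii is at most $R\le1$, so the condition $\|z_0\|+\delta\le6$ holds at every step.
\end{proof}

\section{A decomposition with small residues}\label{s5}

A matrix or a vector is called \emph{Gaussian} if its entries are independent and have the density $\pi^{-1}e^{-|\zeta|^2}$ on $\C$.

\subsection{Gaussian perturbations of a fixed matrix}

\begin{lemma}\label{l3}
Let $M$ be an $n\times n$ matrix, let $t>0$, and let $N:=M-tG$ with Gaussian $G$. Write
\begin{equation}\label{dwp}
D:=|\det N|,\qquad W:=\|\adj N\|,\qquad\Pi:=\prod_{i=1}^{n-1}\max\{\sigma_i(M),t\}.
\end{equation}
Then
\begin{itemize}
\item[\rm(i)] $\PP(\|N^{-1}\|\ge1/\eta)\le n^2\eta^2/t^2$ for all $\eta>0$;
\item[\rm(ii)] $\EE\big[(1+\Pi^2/W^2)\log(1+W^2/D^2)\big]\le4\log(1+2n/t)$.
\end{itemize}
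\end{lemma}

\begin{proof}
Let $d_j$ be the distance from the $j$th column of $N$ to the span of the other columns. If those columns are fixed, then $\PP(d_j\le x)\le x^2/t^2$, and so $\EE(1/d_j)\le2/t$. The rows of $N^{-1}$ have norms $1/d_j$. If $\|N^{-1}\|\ge1/\eta$, then some $d_j\le\sqrt n\,\eta$, which proves (i).

Since $W/D=\|N^{-1}\|\le\sum_j1/d_j$, Jensen's inequality gives
\begin{equation}\label{jen}
\EE\log(1+W^2/D^2)\le2\log(1+2n/t).
\end{equation}

To estimate the second term in (ii), we may assume by unitary invariance that $M=\diag(\sigma_1,\dots,\sigma_n)$. Let $V_j$ be the volume of the first $j$ columns of $N$; that is, the square root of their Gram determinant. The last row of $\adj N$ has norm $V_{n-1}$. Thus $V_{n-1}\le W$, and also $D=V_{n-1}d_n$. The function $x\mapsto x^{-1}\log(1+x/D^2)$ decreases, and so
\[
W^{-2}\log(1+W^2/D^2)\le V_{n-1}^{-2}\log(1+d_n^{-2}).
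\]
The mean of the last logarithm over the last column is at most $2\log(1+2/t)$. In view of \eqref{jen}, it remains to prove that
\begin{equation}\label{vol}
\EE V_{n-1}^{-2}\le\Pi^{-2}.
\end{equation}

If $k\ge2$, then $\|x\|^{-2}$ is superharmonic on $\C^k$. Hence the mean of $\|x+Uy\|^{-2}=\|U^{-1}x+y\|^{-2}$ over all unitary $U$ is at most $\|x\|^{-2}$ and at most $\|y\|^{-2}$. For a Gaussian $u\in\C^k$ we have $\EE\|u\|^{-2}=1/(k-1)$, and so
\begin{equation}\label{super}
\EE\|x+tu\|^{-2}\le\min\{\|x\|^{-2},t^{-2}\}.
\end{equation}

Suppose that exactly $m$ of the numbers $\sigma_1,\dots,\sigma_{n-1}$ are greater than $t$. The ratio $V_j/V_{j-1}$ is the norm of the projection of the $j$th column to a space of dimension $n-j+1$ that is determined by the preceding columns. Using the second bound in \eqref{super} for $j=n-1,n-2,\dots,m+1$, we get
\[
\EE V_{n-1}^{-2}\le t^{-2(n-1-m)}\,\EE V_m^{-2}.
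\]
As a function of any one of its columns, $V_m$ is proportional to the norm of the projection of that column to a space of dimension $n-m+1\ge2$. By the first bound in \eqref{super}, $\EE V_m^{-2}$ does not decrease when this column is replaced by its mean. Replacing the columns one after another, we get $\EE V_m^{-2}\le(\sigma_1\cdots\sigma_m)^{-2}$. This proves \eqref{vol}.
\end{proof}

\subsection{The choice of $B$, $b$, and $c$}

Write $\ell:=\log(1/\eps)$.

\begin{lemma}\label{l4}
Let $\|A\|\le1$, $0<\eps\le1/(30n)$, and $p\in{\cal P}_\eps$. Then there are an $n\times n$ matrix $B$ with distinct eigenvalues $\lambda_1,\dots,\lambda_n$, a column $b$, and a row $c$ such that
\begin{itemize}
\item[\rm(i)] $\|B+bc-A\|\le30n\eps$ and $\|(b,c)\|\le5$;
\item[\rm(ii)] the spectral projectors of $B$ have norms at most $C\sqrt n/\eps$;
\item[\rm(iii)] the residues
\[
\rho_i:=\frac{p(\lambda_i)-\chi_{B+bc}(\lambda_i)}{\chi_B'(\lambda_i)}
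\]
satisfy $|\rho_i|\le Cn^3\eps\sqrt\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$, $\sqrt n\,b$, and $\sqrt n\,c$ be independent and Gaussian. Put
\[
t:=\sqrt n\,\eps,\qquad A_0:=A+tG,\qquad B:=A_0-bc.
\]
The eigenvalues of $B$ are distinct almost surely. The standard bound $\EE\|G\|\le3\sqrt n$ (apply \cite[Theorem II.13]{ds} to the real and imaginary parts) and Markov's inequality show that the event
\[
\Omega:\quad\|G\|\le30\sqrt n,\quad\|(b,c)\|\le5
\]
has probability greater than $0.8$. On $\Omega$, the condition (i) holds and all $\lambda_i$ lie in the disc $\mathbb D:=\{\lambda\,|\,|\lambda|<15\}$. By Markov's inequality again, it suffices to prove that
\begin{align}
\EE\sum_{\lambda_i\in\mathbb D}\|P_i\|^2&\le225n^2/t^2,\label{e1}\\
\EE\Big[\mathbf 1_{\|G\|\le30\sqrt n}\sum_{\lambda_i\in\mathbb D}|\rho_i|^2\Big]&\le Cn^6\eps^2\ell.\label{e2}
\end{align}

We prove \eqref{e1} as in \cite{bkms}. Near $\lambda_i$, we have $\|(\lambda I-B)^{-1}\|=\|P_i\|/|\lambda-\lambda_i|+O(1)$. Therefore,
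\[
\sum_{\lambda_i\in\mathbb D}\|P_i\|^2\le\liminf_{\eta\to0}\frac{\operatorname{area}\{\lambda\in\mathbb D\,|\,\|(\lambda I-B)^{-1}\|\ge1/\eta\}}{\pi\eta^2}.
\]
Now \eqref{e1} follows from Fatou's lemma and from Lemma \ref{l3}(i), applied with $b$ and $c$ fixed.

Let us prove \eqref{e2}. For each $\lambda\in\mathbb D$, we use the notation \eqref{dwp} with $M:=\lambda I-A$ and $N:=\lambda I-A_0$. Write
\[
f(\lambda):=p(\lambda)-\det N,\qquad q(\lambda):=\chi_B(\lambda)=\det N+c(\adj N)b.
\]
Then $\rho_i=f(\lambda_i)/q'(\lambda_i)$, and $f$ does not depend on $b$ and $c$. Integrals over $\mathbb D$ are taken with respect to area.

\medskip\noindent\emph{Step 1: averaging over $c$.} For almost all $G$ and $b$, the matrix $A_0$ has distinct eigenvalues and $b$ has a nonzero component along each of its eigenvectors. Fix such $G$ and $b$. Then $q(\lambda)$ is a complex normal variable with mean $\det N$ and variance
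\[
v(\lambda):=\|(\adj N)b\|^2/n,
\]
which vanishes nowhere and so is bounded away from zero on $\mathbb D$. Since the roots of $q$ are simple,
\[
\sum_{\lambda_i\in\mathbb D}|\rho_i|^2\le\liminf_{\eta\to0}\frac1{\pi\eta^2}\int_{\mathbb D}|f|^2\,\mathbf 1_{|q|\le\eta}.
\]
By Fatou's lemma and dominated convergence,
\begin{equation}\label{kr}
\EE_c\sum_{\lambda_i\in\mathbb D}|\rho_i|^2\le\int_{\mathbb D}|f|^2\,\frac{e^{-D^2/v}}{\pi v}\le\frac1\pi\int_{\mathbb D}\frac{|f|^2}{D^2+v}.
\end{equation}

\medskip\noindent\emph{Step 2: averaging over $b$.} Fix $G$ and $\lambda$ with $D\ne0$. Taking the component of $b$ along the first right singular vector of $\adj N$, we get $v\ge W^2X/n^2$, in which $X$ has the density $e^{-x}$ on $(0,\infty)$. By the inequality
\[
\int_0^\infty\frac{e^{-x}}{y+x}\,dx\le\log(1+1/y)\qquad(y>0)
\]
(see \cite[5.1.20]{as}), we have
\begin{equation}\label{eb}
\EE_b\frac1{D^2+v}\le\frac{n^2}{W^2}\log\Big(1+\frac{W^2}{D^2}\Big).
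\end{equation}

\medskip\noindent\emph{Step 3: averaging over $G$.} We claim that
\begin{equation}\label{fb}
|f(\lambda)|\le Cn^2\eps\,(W+\Pi)\qquad\text{if }\|G\|\le30\sqrt n.
\end{equation}
First, \eqref{point} and $\eps^2=t^2/n$ give
\[
|p(\lambda)-\det M|^2\le n\eps^2\prod_{i=1}^{n-1}(\sigma_i(M)^2+\eps^2)\le n\eps^2(1+1/n)^{n-1}\Pi^2\le en\eps^2\Pi^2.
\]
Next, $\|M-N\|\le\tau:=30n\eps$ and $D=\sigma_n(N)W$. If $\sigma_n(N)\ge n\tau$, then
\[
|\det M-\det N|\le D\big((1+\tau/\sigma_n(N))^n-1\big)\le2n\tau W.
\]
If $\sigma_n(N)<n\tau$, then $\sigma_n(M)\le2n\tau$, and so
\[
|\det M|+|\det N|\le2n\tau\Pi+n\tau W.
\]
This proves \eqref{fb}.

By \eqref{kr}--\eqref{fb}, the left-hand side of \eqref{e2} is at most
\[
Cn^6\eps^2\int_{\mathbb D}\EE\Big[\Big(1+\frac{\Pi^2}{W^2}\Big)\log\Big(1+\frac{W^2}{D^2}\Big)\Big].
\]
Since $\log(1+2n/t)\le C\ell$, Lemma \ref{l3}(ii) gives \eqref{e2}.
\end{proof}

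\subsection{Proof of Theorem \ref{t3}}

Only the last inclusion in \eqref{incl} remains to be proved. Let $p\in{\cal P}_\eps$, and let $c_0\le1/100$ be a positive absolute constant, which is chosen in Case 1.

\medskip\noindent\emph{Case 1: $n^{5/2}\sqrt\eps\,\ell\le c_0$.} Then $\eps\le1/(30n)$, and we take $B$, $b$, $c$, and $\rho_i$ from Lemma \ref{l4}. In the notation of Lemma \ref{l1},
\[
\kappa=C\sqrt n/\eps,\qquad\theta=Cn^3\eps\sqrt\ell,\qquad\Lambda(\theta)\le C\ell,\qquad R\le Cn^{5/2}\sqrt\eps\,\ell.
\]
These constants do not depend on $c_0$, and we choose $c_0$ so that $R\le1$. The degree of $p-\chi_{B+bc}$ is less than $n$, and so
\[
\frac{p(\lambda)-\chi_{B+bc}(\lambda)}{\chi_B(\lambda)}=\sum_{i=1}^n\frac{\rho_i}{\lambda-\lambda_i}.
\]
Lemma \ref{l1} gives $b'$ and $c'$ such that $\chi_{B+b'c'}=p$, and
\[
\|B+b'c'-A\|_F\le30n^{3/2}\eps+11R\le Cn^{5/2}\sqrt\eps\,\ell.
\]

\medskip\noindent\emph{Case 2: $n^{5/2}\sqrt\eps\,\ell>c_0$.} Let $\mu$ be a root of $p$ and $\sigma:=\sigma_n(\mu I-A)$. By \eqref{point}, either $\sigma=0$ or $2\le\exp(n\eps^2/\sigma^2)$. Hence $|\mu|\le1+\sigma\le1+2\eps\sqrt n$. Replace the diagonal entries of a Schur form of $A$ by the roots of $p$. The Frobenius norm of this perturbation is at most $2\sqrt n+2n\eps\le Cn^3\sqrt\eps\,\ell$.\qed

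\section{The exponent $1/2$ cannot be increased}\label{s6}

Let us prove Theorem \ref{t1}(iii). Fix $k\ge2$ and put $n:=6k$. Choose coordinate columns $u_1,\dots,u_{4k}$ and coordinate rows $v_1,\dots,v_{4k}$ of length $2$ such that each $2\times2$ matrix unit occurs $k$ times among the products $u_jv_j$. Let $U$ be the matrix with columns $u_j$ and let $V$ be the matrix with rows $v_j$. Write
\[
J:=J_k(0)\oplus J_k(0),\qquad X:=[e_k\ \ e_{2k}],\qquad Y:=[e_1\ \ e_{k+1}]^T,
\]
in which $e_1,\dots,e_{2k}$ is the standard basis of $\C^{2k}$. For a small $t>0$, define
\[
\eps:=t^k,\qquad\eta:=t^{(k+1)/2},\qquad Z:=t\diag(1,2,\dots,4k),
\]
\[
A:=\begin{bmatrix}J&\eta XU\\ \eta VY&Z\end{bmatrix},\qquad p(\lambda):=\chi_A(\lambda)+\eps^2\det(\lambda I-Z).
\]
After permutations of rows and of columns, $A$ is the direct sum of $I_{2k-2}$ and a small matrix, so $\|A\|=1$. Deleting the rows $k,2k$ and the columns $1,k+1$ of $\lambda I-A$, we obtain the minor $\det(\lambda I-Z)$. Hence $p\in{\cal E}_\eps$, and ${\cal K}_\eps(A,p)$ is positive semidefinite by \eqref{equiv}. Since $\eta=\eps^{1/2+1/(2k)}$ and $k$ is arbitrary, it suffices to prove the following lemma.

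\begin{lemma}
$\liminf_{t\to0}d(A,p)/\eta>0$.
\end{lemma}

\begin{proof}
Assume that $\chi_{A+E}=p$ with $\|E\|=o(\eta)$ along a sequence $t\to0$. Put $\lambda=tz$, in which $z$ runs over the circles $|z-j|=1/3$, $j=1,\dots,4k$. The estimates below are uniform in $z$. Write
\[
\Theta(z):=\sum_{j=1}^{4k}\frac{u_jv_j}{z-j}.
\]
Taking the Schur complement of the lower right block and using $\eta^2/t=\eps$, we get
\begin{align}
p(\lambda)/\det(\lambda I-Z)&=\eps^2\big(\det(z^kI_2-\Theta(z))+1\big),\label{x1}\\
\chi_{A+E}(\lambda)/\det(\lambda I-Z)&=(1+o(1))\det T,\label{x2}
\end{align}
in which
\[
T:=\lambda I-J-E_{11}-\eps\big(X\Theta(z)Y+o(1)\big)
\]
and $E_{11}$ is the upper left block of $E$.

For a matrix $M$ close to $-J$, the submatrix that is obtained by deleting the rows $k,2k$ and the columns $1,k+1$ is close to $-I_{2k-2}$. Let ${\cal S}(M)$ be the $2\times2$ Schur complement of this submatrix. The function $\cal S$ is holomorphic near $-J$, its derivative at $-J$ is $\Delta\mapsto X^T\Delta Y^T$, and ${\cal S}(\lambda I-J)=\lambda^kI_2$. Therefore,
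\[
\det T=(1+o(1))\det{\cal S}(T),\qquad{\cal S}(T)={\cal S}(\lambda I-J-E_{11})-\eps\Theta(z)+o(\eps).
\]
The function ${\cal S}(\lambda I-J-E_{11})-\lambda^kI_2$ of $\lambda$ is $O(\|E\|)$ on a fixed disc around $0$. So the terms of degree at least $k$ of its Taylor series contribute $o(\eps)$ at $\lambda=tz$, and
\[
{\cal S}(T)/\eps=z^kI_2+Q(z)-\Theta(z)+o(1),
\]
in which $Q(z)$ is a matrix polynomial of degree less than $k$ that depends on $t$. Let $|Q|$ be the largest norm of its coefficients. Equating \eqref{x1} and \eqref{x2} and expanding the $2\times2$ determinant, we obtain
\begin{equation}\label{x3}
\det Q(z)+\tr\big(\adj Q(z)\,(z^kI_2-\Theta(z))\big)=1+o(1+|Q|).
\end{equation}
Integration over the $j$th circle gives $v_j(\adj Q(j))u_j=o(1+|Q|)$. Thus each entry of $Q$ is $o(1+|Q|)$ at $k$ fixed distinct points. Hence $|Q|=o(1+|Q|)$; that is, $|Q|\to0$. Then \eqref{x3} gives $0=1$ in the limit.
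\end{proof}

\section{Matrices of bilinear forms}\label{s7}

Let us prove Theorem \ref{t2}. We call a quantity \emph{bounded} if its norm is at most $(C/\gamma)^C$.

Transposition shows that the eigenvalues of the pencil $zF^T-F$ are symmetric with respect to $z\mapsto1/z$, and so exactly $n$ of them lie in the open unit disc. The bounded matrix
\[
P(F):=\frac1{2\pi i}\oint_{|z|=1}(zF^T-F)^{-1}F^T\,dz
\]
is the projector onto their right deflating subspace along the right deflating subspace of the other eigenvalues. Let the columns of $X$ and $Y$ be orthonormal bases of the image and the kernel of $P(F)$. The matrix $[X\ Y]^{-1}$ is bounded since it consists of the blocks $X^*P(F)$ and $Y^*(I-P(F))$.

By the Weierstrass form of the pencil,
\[
FX=F^TXA,\qquad F^TY=FY\tilde A
\]
for some $A$ and $\tilde A$ with eigenvalues in the open unit disc. The matrix $M:=X^TFX$ satisfies $M=M^TA=A^TMA$. Iterating, we get $M=0$. In the same way $Y^TFY=0$, and so
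\[
[X\ Y]^TF\,[X\ Y]=\begin{bmatrix}0&D\\ D^TA&0\end{bmatrix},\qquad D:=X^TFY.
\]
Hence $[X\ Y]^T(zF^T-F)[X\ Y]$ is block antidiagonal with the lower left block $D^T(zI-A)$. The inverse of this block is bounded on the unit circle. Integrating it over the circle, we find that $D^{-1}$ is bounded. Thus, the matrices
\begin{equation}\label{defA}
A=(X^TFY)^{-T}\,Y^TFX,
\end{equation}
$S:=[X\ \ YD^{-1}]$, and $S^{-1}$ are bounded, and $S^TFS=H(A)$.

\medskip\noindent\emph{Proof of (i).} Take $F'$ that has the summand \eqref{hsum} up to congruence and satisfies $\delta:=\|F'-F\|_F\le2\eps/L$. Let the constant in the definition of $L$ be sufficiently large. Then $zF'^T-F'$ is nonsingular on the unit circle, and $\|P(F')-P(F)\|_F$ is at most a bounded multiple of $\delta$ by the resolvent identity. So the columns of
\[
X':=P(F')X,\qquad Y':=(I-P(F'))Y
\]
are bases of the image and the kernel of $P(F')$.

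Define $A'$ by \eqref{defA} with $F',X',Y'$ in place of $F,X,Y$. As above, $F'$ is congruent to $H(A')$, and the eigenvalues of $A'$ are the eigenvalues of $zF'^T-F'$ in the unit disc. Because of the summand \eqref{hsum}, $g$ divides $\chi_{A'}$. Moreover, $\|A'-A\|_F$ is at most a bounded multiple of $\delta$, and so it is at most $4\eps/5$ for a suitable $L$. It remains to apply \eqref{equiv} and the first inclusion in \eqref{incl}, which hold for all $A$.

\medskip\noindent\emph{Proof of (ii).} Let $a:=\max\{1,\|A\|\}$. The map $p(\lambda)\mapsto a^{-n}p(a\lambda)$ takes the ellipsoid ${\cal E}_\eps$ of $A$ to the ellipsoid ${\cal E}_{\eps/a}$ of $A/a$. By \eqref{equiv} and Theorem \ref{t3},
\[
d(A,g)\le Cn^3\sqrt{a\eps}\,\log(a/\eps).
\]
If the Jordan form of $A'$ has the summand \eqref{jor}, then $H(A')$ has the summand \eqref{hsum} up to congruence, since
\[
(T^{-1}\oplus T^T)^T\,H(A')\,(T^{-1}\oplus T^T)=H(TA'T^{-1})
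\]
for each nonsingular $T$. Taking $F':=S^{-T}H(A')S^{-1}$, we get $d_c(F,g)\le\|S^{-1}\|^2d(A,g)$. This proves (ii) because $a$ and $S^{-1}$ are bounded.\qed

\end{document}
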